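# Counter-propagating photon pairs from a waveguide with a quantized pump: exact state and counting statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counter-propagating spontaneous parametric down-conversion in a waveguide with an unguided pump is solved with all three fields quantized. The solution is exact for a lossless guide that the pump crosses instantaneously, and it holds for every single-photon conversion probability $0<\eta<1$. For a plane-wave pump we find the unique stationary state below, at, and above the threshold of mirrorless oscillation. At threshold and small $\eta$, the guide emits $\sqrt{2\pi/\eta}$ pairs per round-trip time. For a pump pulse in any quantum state we determine the distribution of the pair number $K$. For a strong coherent pulse of matched duration and width, we prove that $K$ obeys the Tracy–Widom law, with $\mathrm{Var}\,K\simeq0.51\langle K\rangle^{2/3}$. Each beam is then sub-Poissonian, which is impossible with a classical undepleted pump.

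## I. Introduction

Spontaneous parametric down-conversion (SPDC) can send its two photons in opposite directions along a waveguide that is illuminated from the side [1,2]. Booth *et al.* [2] established the quasi-phase-matching conditions for this process in a guide with periodic nonlinearity. They derived the two-photon state to first order in a classical pump and showed that its spectrum is very narrow. The joint spectrum can be controlled by shaping the pump [3], and counter-propagating pairs have since been observed with both unguided and guided pumps [4].

Bright sources require more than first-order theory. The standard extension retains all orders in a classical, undepleted pump [5,6]. The resulting state is Gaussian, so that the pair number is a sum of independent geometric variables and its variance exceeds its mean. For counter-propagating beams this theory also diverges at the threshold of mirrorless oscillation [6]. Above threshold, such oscillators have been treated classically [7] or by linearizing the fluctuations [8].

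Quantizing the pump removes these restrictions but creates an interacting many-body problem. Analytic results exist for oscillators and amplifiers with a few modes [9], for the eigenstates of the collinear three-wave model [10], and for pair-driven lattices with a global interaction [11]. Multimode pulses have been studied numerically [12]. To our knowledge, neither the state nor the counting statistics of a counter-propagating source has been obtained exactly.

An unguided pump makes the problem tractable, because each pump photon meets the guide only once. Pairs are then born at points, separate, and may annihilate with members of other pairs. If these events had classical probabilities, they would define the deformed polynuclear growth model of Aggarwal, Borodin, and Wheeler [13], which has Tracy–Widom fluctuations. In SPDC they have amplitudes, and different histories interfere. Quantum three-wave scattering in two space dimensions is also known to have an integrable lattice version [14].

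In this paper we sum the interfering histories. The principal results are the stationary state for the plane-wave pump of Ref. [2], Eq. (7); the pair distribution, Eqs. (21) and (28); and its strong-pump limit, Eq. (33).

## II. SPDC in a single-mode waveguide with a quantized pump

Let the nonlinear region be $0\le z\le L$. The signal travels to the right with group velocity $v_{\rm s}$, and the idler to the left with group velocity $v_{\rm i}$. We label events by

$$
x=t-\frac{z}{v_{\rm s}},\qquad y=t+\frac{z}{v_{\rm i}},\qquad dx\,dy=w\,dz\,dt,\qquad w=\frac1{v_{\rm s}}+\frac1{v_{\rm i}}. \tag{1}
$$

A signal photon keeps its $x$ and moves toward larger $y$. An idler photon keeps its $y$ and moves toward larger $x$. The guide occupies the strip $0\le y-x\le\tau$, where $\tau=wL$ is the round-trip time. No signal or idler light enters from outside.

We assume that one grating order couples the pump to one signal band and one idler band. We neglect dispersion of the group velocities, linear loss, reflections, and nonlinear phase shifts. We also take the transit of the pump across the guide to be instantaneous and local, which is the Markov approximation of input–output theory [15]. The fields $\hat a(x)$, $\hat b(y)$, and $\hat p(x,y)$ of the signal, idler, and pump then have delta-function commutators, and

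$$
\int \hat H_{\rm I}\,dt=i\hbar\gamma\iint dx\,dy\,\big[\hat p(x,y)\,\hat a^\dagger(x)\,\hat b^\dagger(y)-{\rm H.c.}\big]. \tag{2}
$$

The dimensionless constant $\gamma$ contains the Fourier coefficient of $\chi^{(2)}(z)$ and the transverse mode overlap.

A given signal and idler meet at a single event, where they couple only to a pump photon crossing at that event. With the usual symmetric rule for a contact coupling, the pair amplitude $\psi$ jumps by $\gamma(\phi_{\rm in}+\phi_{\rm out})/2$ and the pump amplitude $\phi$ jumps by $-\gamma(\psi_{\rm in}+\psi_{\rm out})/2$. After reversing the sign of $\phi_{\rm out}$, we obtain

$$
\begin{pmatrix}\psi_{\rm out}\\ \phi_{\rm out}\end{pmatrix}
=\begin{pmatrix}q&\sqrt\eta\\ \sqrt\eta&-q\end{pmatrix}
\begin{pmatrix}\psi_{\rm in}\\ \phi_{\rm in}\end{pmatrix},
\qquad q=\frac{4-\gamma^2}{4+\gamma^2},\qquad \eta=1-q^2. \tag{3}
$$

Thus a lone pump photon converts with probability $\eta$, and a signal and an idler pass each other with amplitude $q$. We take $0<q<1$. Coincidences involving further photons have measure zero, so that every many-photon amplitude is a sum of products of the entries in Eq. (3). This defines the model, and no further approximation is made.

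To first order, a coherent pump $p(x,y)$ produces the pair amplitude $\sqrt\eta\,p(x,y)$ on the strip. For constant $p$, its Fourier transform is proportional to $\delta(\Omega_{\rm s}+\Omega_{\rm i})\,{\rm sinc}(\Omega_{\rm s}\tau/2)$, where $\Omega_{\rm s,i}$ are the detunings. This is the narrow line of Ref. [2].

## III. Counter-propagating SPDC with a plane-wave pump

The phase of a monochromatic plane wave, together with that of the grating, is linear in $x$ and $y$. Absorbing it into $\hat a$ and $\hat b$ places the carrier frequencies on the tuning curves of Ref. [2]. We may therefore take $p$ constant and positive, and we define $g=\sqrt\eta\,p$ and $G=g\tau$.

Let $X$ be a configuration of photons in the guide, with measure $dz/v_{\rm s}$ for each signal and $dz/v_{\rm i}$ for each idler. Let $\psi(X)$ be its amplitude, jointly with a given record of the photons that have left. We write ${\rm si}(z)$ for a signal immediately to the left of an idler at $z$, and ${\rm is}(z)$ for the opposite order. The coherent pump supplies an incoming photon with amplitude $p$, so that Eq. (3) gives

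$$
\psi(X+{\rm is})=q\,\psi(X+{\rm si})+g\,\psi(X). \tag{4}
$$

A pump photon leaves with amplitude $\phi(X)=\sqrt\eta\,\psi(X+{\rm si})-qp\,\psi(X)$.

Summing over records yields the density matrix $\rho(X,X')$. Per unit time it gains $w\int dz\,\phi(X)\phi^*(X')$ from departing pump photons and loses $p^2\tau\rho$ to arriving ones. The unitarity of Eq. (3) combines these terms into

$$
(\partial_t+\mathcal V)\rho=w\int_0^L dz\,\big[\rho_{{\rm si}(z)}-\rho_{{\rm is}(z)}\big]+\rho_{{\rm s}(L)}+\rho_{{\rm i}(0)}. \tag{5}
$$

Here $\rho_U=\rho(X+U,X'+U)$, and the last two terms describe escape from the ends. The transport operator $\mathcal V$ contains $v_{\rm s}\partial_z$ for each signal and $-v_{\rm i}\partial_z$ for each idler in $X$ and $X'$. The boundary conditions are Eq. (4) in each argument, and $\rho=0$ when a signal is at $0$ or an idler is at $L$.

We solve Eq. (5) by adapting the matrix-product method of exclusion processes and driven spin chains [16]. On an auxiliary ladder $|n\rangle$, $n\ge0$, define

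$$
A|n-1\rangle=\sqrt{g[n]}\,|n\rangle,\qquad B=A^\dagger,\qquad [n]=\frac{1-q^n}{1-q}, \tag{6}
$$

so that $BA=qAB+g$. Let $A'$ and $B'$ act in the same way on a second ladder. List all photons of $X$ and $X'$ in order of position, $z_1<\dots<z_n$. Assign $M_j=A$ or $B$ to a signal or idler of $X$, and $M_j=A'$ or $B'$ to a signal or idler of $X'$. The stationary state is

$$
\rho(X,X')=\frac1Z\langle00|e^{Qz_1}M_1e^{Q(z_2-z_1)}\cdots M_ne^{Q(L-z_n)}|00\rangle,\qquad
Q=\frac{AA'}{v_{\rm i}}+\frac{BB'}{v_{\rm s}}. \tag{7}
$$

The boundary conditions follow from $BA=qAB+g$, $\langle0|A=0$, and $B|0\rangle=0$. To verify Eq. (5), set $Y=BB'-AA'$. Then

$$
[Y,A]=v_{\rm s}[Q,A],\qquad [Y,B]=-v_{\rm i}[Q,B],\qquad [Y,Q]=w\,(BA\,B'A'-AB\,A'B'), \tag{8}
$$

and the first two relations also hold for the primed operators. Now replace the operator product in Eq. (7) by the commutator of $Y$ with that product. The Leibniz rule and Eq. (8) give $\mathcal V\rho+w\int dz\,[\rho_{\rm is}-\rho_{\rm si}]$. Letting $Y$ act on the two end vectors instead gives $\rho_{{\rm i}(0)}+\rho_{{\rm s}(L)}$. The equality of these expressions is Eq. (5) with $\partial_t\rho=0$.

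The solution is positive. Let $\psi_0(X)$ be the vacuum expectation of the ordered product of the $A$'s and $B$'s of $X$. Since these operators are bounded, we may expand the exponentials to obtain $Z\rho=\int dU\,\psi_0(X+U)\psi_0(X'+U)$. The auxiliary configurations $U$ carry measure $dz/v_{\rm i}$ per signal and $dz/v_{\rm s}$ per idler. This is a purification of the type found with coherent quantum absorbers [11,17].

The solution is also unique. Consider the evolution $\Lambda$ over a time $\tau$. Every photon initially present either escapes or annihilates into an outgoing pump photon during this time. The Kraus operator for "nothing leaves" therefore has the form $|\chi\rangle\langle{\rm vac}|$ with $\chi\ne0$, and $\Lambda\rho\ge\langle{\rm vac}|\rho|{\rm vac}\rangle\,|\chi\rangle\langle\chi|$.

Moreover, $\Lambda\rho$ always has a vacuum component. The total $N_{\rm s}+N_{\rm i}+2N_{\rm p}$ is conserved, and in its lowest occupied sector no pump photon arrives, so that the guide empties. Every stationary state thus has $\chi$ in its support. If there were two, the positive and negative parts of their difference would be stationary with orthogonal supports, which is a contradiction.

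Taking the trace of Eq. (7) adds $AA'/v_{\rm s}+BB'/v_{\rm i}$ to $Q$. With $H=AA'+BB'$, the normalization is

$$
Z=\langle00|e^{\tau H}|00\rangle=1+\frac{G^2}{2!}+(2+2q+q^2)\frac{G^4}{4!}+\cdots. \tag{9}
$$

Detecting a signal photon at $z=L$ inserts $AA'$ on the right. Since $AA'|00\rangle=H|00\rangle$ and $(AA')^2|00\rangle=(H^2-g^2)|00\rangle$, the pair rate and the intensity correlation of the signal are

$$
R=\partial_\tau\ln Z,\qquad g^{(2)}(0)=1+\frac{\partial_\tau R-g^2}{R^2}. \tag{10}
$$

On the states $|nn\rangle$, $H$ is tridiagonal with off-diagonal entries $g[n]$. As $q\to1$ it becomes a two-mode squeezing generator, and the series (9) increases termwise to that of $\sec G$. For $G<\pi/2$ we recover the undepleted-pump values $R=g\tan G$ and $g^{(2)}(0)=2$, with the divergence at the known threshold $G=\pi/2$ [6].

For $q<1$ there is no divergence. The entries $[n]$ define the Al-Salam–Chihara polynomials with parameters $\pm i\sqrt q$, whose orthogonality measure [18] gives

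$$
Z=\int_{-\pi/2}^{\pi/2}d\theta\,W(\theta)\,e^{2G\sin\theta/(1-q)},\qquad
W=\frac{(q;q)_\infty^2}{2\pi}\left|\frac{(-e^{2i\theta};q)_\infty}{(qe^{2i\theta};q^2)_\infty}\right|^2, \tag{11}
$$

where $(u;q)_\infty=\prod_{j\ge0}(1-uq^j)$.

Optical waveguides have very small $\eta$, so we put $q=e^{-\epsilon}$ with $\epsilon\simeq\eta/2$. The Jacobi triple product and Poisson summation give

$$
W\propto\cos\theta\,\frac{\sum_k(-1)^ke^{-2(\theta+k\pi)^2/\epsilon}}{\sum_ke^{-(\theta+\pi/2+k\pi)^2/\epsilon}}
\propto\Xi(\theta)\,\frac{\cos\theta\;e^{-\theta^2/\epsilon}}{\cosh(\pi\theta/\epsilon)}. \tag{12}
$$

The factor $\Xi$ accounts for the terms other than $k=0$ in the numerator and $k=0,-1$ in the denominator. It lies in $[0,1]$ and tends to 1 uniformly near $\theta=0$ as $\epsilon\to0$.

Set $G=\pi/2+\Delta\sqrt\epsilon$ and $\theta=u\sqrt\epsilon$. Up to a constant, the integrand of Eq. (11) tends to $e^{2\Delta u-u^2}$ for $u>0$ and to zero for $u<0$, and it is bounded by a fixed Gaussian. Dominated convergence yields

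$$
\lim_{\epsilon\to0}\sqrt\epsilon\,R\tau=\pi\left[\Delta+\frac{e^{-\Delta^2}}{\sqrt\pi\,(1+{\rm erf}\,\Delta)}\right]. \tag{13}
$$

The threshold is thus rounded over a range of order $\sqrt\eta$ in $G$. At its center, $R\tau\simeq\sqrt{2\pi/\eta}$ and $g^{(2)}(0)\to\pi/2$.

When $G\to\infty$ at fixed $q$, the integral concentrates at $\theta=\pi/2$, so that

$$
\frac Rg\to\frac{2}{1-q},\qquad g^{(2)}(0)\to1-\frac{(1-q)^2}{4}. \tag{14}
$$

Far above threshold the signal is antibunched, although only slightly when $\eta$ is small.

## IV. SPDC statistics for an arbitrary pump state

We now consider a pump pulse in any quantum state, incident on an empty guide. Different pump photon numbers $N$ do not interfere in the distribution of $K$, so we fix $N$. The $N$ values of $x$ and the $N$ values of $y$ are conserved by Eq. (3). Only their pairing, and the type of photon that carries each value, can change.

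We describe the incoming pairing by a word $\sigma$, whose $j$th letter is the rank in $y$ of the photon with the $j$th smallest $x$. The $N!$ words are orthonormal. Let $s_k$ exchange the letters $k$ and $k+1$, put $\kappa=q-q^{-1}$, and define the Hermitian operators

$$
T_k|\sigma\rangle=\begin{cases}|s_k\sigma\rangle,&k\text{ to the left of }k+1,\\ |s_k\sigma\rangle+\kappa|\sigma\rangle,&\text{otherwise.}\end{cases} \tag{15}
$$

This is the regular representation of the Hecke algebra, for which we need the following standard facts [19]. The Jucys–Murphy operators $J_N=1$ and $J_k=T_kJ_{k+1}T_k$ are positive and commute. The product $D_a(u)=\prod_{k=a}^N(1+uJ_k^{-1})$ commutes with $T_a,\dots,T_{N-1}$. The space of words splits into orthogonal sectors labeled by the partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $N$, and in each sector

$$
D_1(u)=\prod_{(i,j)\in\lambda}\big(1+uq^{2(i-j)}\big), \tag{16}
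$$

where $(i,j)$ is the box in row $i$ and column $j$. We denote by $P(\lambda)$ the probability of the sector $\lambda$ in the incoming pump state.

We process the pump photons in order of increasing $y$, which respects causality. Suppose that $k$ have been processed and that $m$ idlers have escaped, so that $m$ signals are present. Different sets of escaped idlers are orthogonal and can be treated separately.

Put $a=k-m+1$. We give the letters $1,\dots,a-1$ to the outgoing pump photons, in order of $y$. We fill the signal positions with the normalized sum of all arrangements of $a,\dots,k$, each weighted by $q$ raised to its number of inversions. These vectors form an orthonormal basis of the subspace $T_a=\dots=T_{k-1}=q$.

The next step involves only the $m+1$ positions holding the letters $a,\dots,k+1$. Let $|j\rangle$ be the state with $j$ signals to the right of the incoming pump photon in the word. Let $|j\rangle'$ have $j$ signals to the right of a new outgoing pump photon, which takes the letter $a$. Let $|{\rm all}\rangle$ have $m+1$ signals.

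The pump photon may pass through. Otherwise it creates an idler, which either passes all $j$ signals or annihilates with one of them. Equation (3) therefore gives

$$
|j\rangle\to\sqrt\eta\,q^j|{\rm all}\rangle\ \oplus\ \Big(-q|j\rangle'+\eta\sum_{l<j}q^{j-1-l}|l\rangle'\Big). \tag{17}
$$

Both branches belong to the Hecke algebra. For the first, normalization gives $\langle{\rm all}|j\rangle=q^j\sqrt{\eta/(1-q^{2m+2})}$. For the second, let $C=T_aT_{a+1}\cdots T_k$, with $C=1$ when $m=0$. Then

$$
C|j\rangle=|j\rangle'+\kappa\sum_{l<j}q^{j-1-l}|l\rangle'. \tag{18}
$$

For $j=0$ this holds because every factor of $C$ acts as a plain exchange. To increase $j$, apply the analog of Eq. (15) that exchanges the $j$th and $(j+1)$th of the $m+1$ positions, counted from the right. This operator commutes with $C$, since left and right multiplication commute. It takes $|j-1\rangle$ to $|j\rangle$, takes $|j-1\rangle'$ to $|j\rangle'+\kappa|j-1\rangle'$, and multiplies $|l\rangle'$ by $q$ for $l<j-1$. Equation (18) follows by induction.

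Since $-q\kappa=\eta$, the two branches of Eq. (17) are

$$
V_+=\sqrt{1-q^{2m+2}}\;\Pi,\qquad V_0=-qC, \tag{19}
$$

where $\Pi$ projects onto $T_a=\dots=T_k=q$. By unitarity, $V_+^\dagger V_++V_0^\dagger V_0=1$ between states of the incoming subspace.

For $u>0$, define $\mathcal F_{k,m}=D_{k+1}(u)/D_{k-m+1}(u/q^2)$, with $D_{N+1}=1$. The operator $\Gamma=\mathcal F_{k+1,m+1}$ commutes with $T_a,\dots,T_k$. Furthermore, $\mathcal F_{k+1,m}=(1+uq^{-2}J_a^{-1})\Gamma$ and $J_a=CJ_{k+1}C^\dagger$. Hence, between states of the incoming subspace,

$$
V_+^\dagger\mathcal F_{k+1,m+1}V_++V_0^\dagger\mathcal F_{k+1,m}V_0=\Gamma\,(1+uJ_{k+1}^{-1})=\mathcal F_{k,m}. \tag{20}
$$

The average of $\mathcal F$ is therefore the same at every step. At $k=0$ it follows from Eq. (16), with the product telescoping along each row. At $k=N$ we have $m=K$ and $J_{N-j}=q^{2j}$ for $j<K$. Equating the two values gives

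$$
\left\langle\prod_{j=1}^K\frac1{1+uq^{-2j}}\right\rangle=\sum_\lambda P(\lambda)\prod_{i\ge1}\frac{1+uq^{2(i-1)}}{1+uq^{2(i-1-\lambda_i)}}. \tag{21}
$$

The products on the left are linearly independent functions of $u$, so that Eq. (21) determines the entire distribution of $K$. Identities of this form are known for classical growth models [13,20]. Here the identity holds for every quantum state of the pump.

Within one sector, $K$ stays close to $\lambda_1$. The largest possible $K$ produces a pole at $u=-q^{2K}$, which must also appear on the right, and thus $K\le\lambda_1$. Next put $u=q^{2n}$ with $n=\lambda_1-d\ge0$. The left product is at least $1/(-1;q^2)_\infty$ when $K\le n$. On the right, the first factor is at most $2q^{2d}$ and the others are at most 1. Consequently,

$$
K\le\lambda_1,\qquad {\rm Prob}(K\le\lambda_1-d\mid\lambda)\le2(-1;q^2)_\infty\,q^{2d}. \tag{22}
$$

## V. SPDC statistics for a coherent pump pulse

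We proceed to compute $P(\lambda)$ for a coherent pulse $p(x,y)=\sqrt\mu\,f_{\rm s}(x)f_{\rm i}(y)$ contained in the guide. Here $\mu$ is the mean photon number, and the normalized functions $f_{\rm s,i}$ are arbitrary. Such pumps give spectrally uncorrelated pairs at first order [3]. An example, in the limit of a long guide, is the Gaussian $\exp(-t^2/t_0^2-z^2/z_0^2)$ with $z_0=t_0\sqrt{v_{\rm s}v_{\rm i}}$ and $z$ measured from the beam center.

The $N$-photon wave function of this pulse does not depend on the pairing. Its state in the space of words is therefore $E_N|{\rm id}\rangle/\sqrt{N!}$, where

$$
E_N=X_NX_{N-1}\cdots X_1,\qquad X_1=1,\qquad X_{k+1}=1+X_kT_k.
$$

The operator $E_N$ is the sum of all standard basis elements of the Hecke algebra, and it is Hermitian. The decomposition of $\langle{\rm id}|\cdot|{\rm id}\rangle$ into irreducible characters [19] gives

$$
P(\lambda\mid N)=\frac{W_\lambda}{N!}\,{\rm tr}_\lambda E_N^2,\qquad W_\lambda=\prod_{\square\in\lambda}\frac{q^{2\ell}(1-q^2)}{1-q^{2h}}, \tag{23}
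$$

where $\ell$ and $h$ are the leg and hook lengths of the box.

Assign the weight $(-1)^{i-1}q^{j-i}$ to the box $(i,j)$, and identify boxes with their weights. The representation $\lambda$ acts on functions $f$ of standard tableaux. If $\zeta_k$ is the box containing $k$, then

$$
T_kf=\alpha\Big(\frac{\zeta_k}{\zeta_{k+1}}\Big)f+\beta\Big(\frac{\zeta_k}{\zeta_{k+1}}\Big)f\circ s_k,\qquad
\alpha(v)=\frac{\kappa}{1-v^2},\qquad\beta(v)=\frac{(1-qv)(1+v/q)}{1-v^2}. \tag{24}
$$

The coefficient $\beta$ vanishes when the exchanged tableau is not standard. Equation (24) is the seminormal form [19] in a rescaled basis. Indeed, it has the usual diagonal entries and the usual product $\beta(v)\beta(1/v)=1+\alpha(v)\alpha(1/v)$. The rescaling contains one factor for each pair of boxes whose order differs from that in a reference tableau.

Define coefficients $c_\lambda(\xi)$, one for each removable box $\xi$, by

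$$
\Psi_\lambda(v)\equiv(1+v)\prod_{\zeta\in\lambda}\beta(v/\zeta)
=\frac{\prod_{\zeta\ {\rm addable}}(1+v/\zeta)}{\prod_{\xi\ {\rm removable}}(1-v/\xi)}
=1+v+\kappa\sum_\xi\frac{c_\lambda(\xi)\,v}{v-\xi}. \tag{25}
$$

The second form follows by adding boxes one at a time. The third is its partial-fraction expansion, since $\Psi_\lambda(0)=1$ and $\Psi_\lambda\sim v$ at infinity.

We now show that if $f$ depends only on the box containing $N$, then $X_Nf$ is the constant

$$
X_Nf=\sum_\xi c_\lambda(\xi)f(\xi). \tag{26}
$$

This holds for $N=1$, where $c=1$. For larger $N$, consider the tableaux with $N$ in the box $\zeta$, and put $\nu=\lambda-\zeta$. On these tableaux $T_{N-1}f$ depends only on the box containing $N-1$. The induction hypothesis then gives

$$
X_Nf=\Big[1+\sum_\xi c_\nu(\xi)\,\alpha(\xi/\zeta)\Big]f(\zeta)+\sum_\xi c_\nu(\xi)\,\beta(\xi/\zeta)f(\xi). \tag{27}
$$

The residues of $\Psi_\lambda(v)=\Psi_\nu(v)\beta(v/\zeta)$ show that $c_\lambda(\xi)=c_\nu(\xi)\beta(\xi/\zeta)$ for $\xi\ne\zeta$, and that $c_\lambda(\zeta)=\Psi_\nu(\zeta)/2$. Because $\zeta$ is addable to $\nu$, we have $\Psi_\nu(-\zeta)=0$. Thus $c_\lambda(\zeta)=[\Psi_\nu(\zeta)+\Psi_\nu(-\zeta)]/2$, which by Eq. (25) equals the bracket in Eq. (27). This proves Eq. (26).

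It follows by induction that $E_N=X_NE_{N-1}$ maps every function to a constant. Its rank in each irreducible representation is thus at most one. If $F_\lambda$ is its eigenvalue on constants, we obtain

$$
P(\lambda\mid N)=\frac{W_\lambda F_\lambda^2}{N!},\qquad F_\lambda=\sum_\xi c_\lambda(\xi)F_{\lambda-\xi},\qquad F_\varnothing=1. \tag{28}
$$

Equations (21) and (28), averaged over a Poisson distribution of $N$, give the exact pair statistics for all $\mu$ and $\eta$.

As a check, for $N=2$ they give ${\rm Prob}(K=2)=\eta^2(1+q)^2/2$. This also follows directly from Eq. (3), since one pairing requires a signal and an idler to pass each other and the other does not.

## VI. SPDC in the limit of a strong pulse

To take the limit $\mu\to\infty$, we identify Eq. (28) with a known measure. Let $P_\lambda$ be the Macdonald polynomials with parameters $(q,r)$, and let $p_1$ be the sum of their variables. In terms of their scalar product [21], the Macdonald–Plancherel measure is

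$$
\mathcal M_N(\lambda;q,r)=\frac{\langle p_1^N,P_\lambda\rangle^2}{\langle p_1^N,p_1^N\rangle\langle P_\lambda,P_\lambda\rangle}
=\frac{\tilde F_\lambda^2}{N!}\prod_{\square\in\lambda}\frac{M}{(q^{h-\ell-1}-\tilde r^{\ell+1})(\tilde r^{\ell}-q^{h-\ell})}. \tag{29}
$$

The second form uses the modified Macdonald polynomials [22], with $\tilde r=1/r$ and $M=(1-q)(1-\tilde r)$. The number $\tilde F_\lambda$ obeys the recursion in Eq. (28) with the dual Pieri coefficients $\tilde c_\lambda$. For box weights $q^{j-1}\tilde r^{i-1}$, the summation formula for these coefficients [22] has the generating function

$$
\Big(1-\frac1{q\tilde rv}\Big)\prod_{\zeta\in\lambda}\frac{(1-\zeta/qv)(1-\zeta/\tilde rv)}{(1-\zeta/v)(1-\zeta/q\tilde rv)}
=1-\frac1{q\tilde rv}+\frac{M}{q\tilde r}\sum_\xi\frac{\tilde c_\lambda(\xi)}{v-\xi}.
$$

At $r=-q$ this is Eq. (25) divided by $v$, so that $\tilde F_\lambda=F_\lambda$. Each denominator in Eq. (29) becomes $q^{-2\ell-1}(1-q^{2h})$, so that the product equals $W_\lambda$. Therefore

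$$
P(\lambda\mid N)=\mathcal M_N(\lambda;q,-q). \tag{30}
$$

The remaining step is the comparison method of Borodin [20], also used in Ref. [13]. We give the details because our second parameter is negative. Let $\lambda'_j$ be the column lengths, and for integers $n\ge0$ define

$$
O_n=\prod_{j=1}^{\lambda_1}\frac{1+r^{\lambda'_j}q^{n-j}}{1+q^{n-j}}. \tag{31}
$$

Macdonald duality gives $\mathcal M_N(\lambda;q,r)=\mathcal M_N(\lambda';r,q)$. The quantity $O_n$ is the eigenvalue, on $P_{\lambda'}$ with parameters $(r,q)$, of a normalized Macdonald operator $\mathcal D=\sum_Id_IS_I$ [21]. Here $I$ runs over subsets of the variables $x_1,\dots,x_N$, and $S_I$ multiplies the variables in $I$ by $r$. The coefficients $d_I$ are homogeneous of degree zero and independent of $r$.

The average $\langle O_n\rangle_k$ over partitions of $k\le N$ is the coefficient of $x_1\cdots x_k$ in $\mathcal Dp_1^k/k!$. We also have

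$$
e^{-p_1}\mathcal De^{p_1}=\sum_Id_I\exp\Big[-(1-r)\sum_{i\in I}x_i\Big].
$$

Extracting the coefficient of $x_1\cdots x_N$ shows that $\sum_k(-1)^{N-k}\binom Nk\langle O_n\rangle_k$ is $(1-r)^N$ times a quantity independent of $r$. Now multiply by $\mu^N/N!$ and sum over $N$, which is permitted because $|O_n|\le1$. We find that the Poisson average of $O_n$ depends on $\mu$ and $r$ only through $\mu(1-r)$.

We may thus replace $(r,\mu)=(-q,\mu)$ by $(q,\bar\mu)$, where

$$
\bar\mu=\mu\,\frac{1+q}{1-q}. \tag{32}
$$

At $r=q$, $\mathcal M_N$ is the ordinary Plancherel measure. For that measure, Baik, Deift, and Johansson [23] proved that $(\lambda_1-2\sqrt N)/N^{1/6}$ converges, with all its moments, to the Tracy–Widom distribution of the Gaussian unitary ensemble. The same holds for Poisson $N$ with $\bar\mu$ used in the scaling, since $\sqrt N-\sqrt{\bar\mu}$ has bounded moments.

For $r=\pm q$, the observable $O_n$ is a smoothed step located at $\lambda_1$. If $n\ge\lambda_1$, then $|1-O_n|\le2q^{n-\lambda_1}/(1-q)$. If $n<\lambda_1$, then $|O_n|\le[(1+q)/2]^{\lambda_1-n}$, because each factor with $j>n$ has modulus at most $(1+q)/2$. With $s(n)=(n-2\sqrt{\bar\mu})/\bar\mu^{1/6}$, these bounds imply, for every integer $k\ge1$,

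$$
s(\lambda_1)^k=s(0)^k+\sum_{n\ge0}\big[s(n+1)^k-s(n)^k\big](1-O_n)+O\big(\bar\mu^{-1/6}\big)\big[1+|s(\lambda_1)|^{k-1}\big].
$$

The sum has the same average in the two ensembles. Taking $k$ even shows that the moments of $s(\lambda_1)$ remain bounded at $r=-q$. The average error then vanishes for every $k$, so that all moments have their Tracy–Widom limits. These moments determine the distribution.

Finally, Eq. (22) shows that $\lambda_1-K$ has bounded moments. For every fixed $0<\eta<1$, we conclude that

$$
\frac{K-2\sqrt{\bar\mu}}{\bar\mu^{1/6}}\ \longrightarrow\ {\rm TW}_{\rm GUE}\qquad(\mu\to\infty), \tag{33}
$$

in distribution and in all moments. The known mean and variance of this law [23] give

$$
\langle K\rangle\simeq2\bar\mu^{1/2}-1.771\,\bar\mu^{1/6},\qquad {\rm Var}\,K\simeq0.813\,\bar\mu^{1/3}\simeq0.512\,\langle K\rangle^{2/3}. \tag{34}
$$

The Fano factor of each beam thus falls as $\langle K\rangle^{-1/3}$, with a coefficient independent of the nonlinearity and of the shapes $f_{\rm s,i}$.

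The effect of interference appears in Eq. (32). A pump with no coherence between pairings is maximally mixed over words, and its $P(\lambda\mid N)$ is the ordinary Plancherel measure. Equation (33) then holds with $\mu$ in place of $\bar\mu$, which is the classical result of Ref. [13]. Coherence multiplies the asymptotic pair yield by $\sqrt{\bar\mu/\mu}=(1+q)/\sqrt\eta$.

## VII. Conclusion

In Sec. II we reduced counter-propagating SPDC with a quantized, unguided pump to a single scattering rule. In Sec. III we found its unique stationary state for a plane wave. This state connects the single-pair regime of Ref. [2] to the saturated oscillator and replaces the threshold divergence of the Gaussian theory by a finite rate. In Secs. IV and V we obtained the pair distribution for pulsed pumping. In Sec. VI we showed that a strong coherent pulse of product form yields sub-Poissonian beams with Tracy–Widom statistics.

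These results rest on the idealizations listed in Sec. II. Within that model, Eqs. (7), (10), (21), and (28) hold at every pump strength, and Eq. (13) applies to the weak nonlinearities of optical waveguides. The convergence in Eq. (33) is not uniform as $\eta\to0$, so that its observation would favor a strongly nonlinear guide.

We have not computed the emission spectrum beyond first order. It also remains to treat two grating orders that deplete the same pump, as they would in a bright version of the discrete-frequency-entangled source of Ref. [2].
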